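\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ut}{\widetilde{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assum}[theo]{Assumption}

\title[A short proof of the stability of composite planar waves]{A short proof of the time-asymptotic stability of composite weak planar waves for general multi-D viscous systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Meng's theorem that a weak planar viscous $1$-shock, followed by a weak $n$-shock or $n$-rarefaction, is time-asymptotically stable for a general $n\times n$ viscous system with a convex entropy. Like the original, the proof uses the $a$-contraction method with shifts of Kang and Vasseur. It needs no adapted bases, no separate interaction estimates for different wave patterns, no classification of higher-order terms and no induction on the number of derivatives. They are replaced by one $L^1$ bound on the error, the positivity of one quadratic form, and one estimate for a parabolic system with constant coefficients. Each of the two waves may be a shock or a rarefaction.
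\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the long-time behavior of the $n\times n$ system
\begin{equation}\label{sys}
\pa_t U+\pa_1 f(U)+\sum_{j=2}^d\pa_j g_j(U)=\sum_{j=1}^d\pa_j\bigl(B_j(U)\pa_j\eta'(U)\bigr),\qquad U|_{t=0}=U_0,
\end{equation}
on $\Omega=\R\times\T^{d-1}$, where $n\ge2$, $d\ge1$, $\T=\R/\mathbb{Z}$, $x=(x_1,y)$ and $\pa_j=\pa_{x_j}$. The unknown takes values in an open convex set $\mathcal V\subset\R^n$, on which all coefficients are smooth. The matrices $B_j$ satisfy $B_j\xi\cdot\xi>0$ for $\xi\ne0$ and need not be symmetric. The Hessian $\eta''$ is positive definite, and $\eta$ is an entropy: with $g_1=f$, there are functions $q_j$ such that $q_j'=\eta'g_j'$. Hence $\eta''f'$ is symmetric, and $f'(U)$ has real eigenvalues $\lambda_1(U)\le\dots\le\lambda_n(U)$. We assume that the first and the last are simple and genuinely nonlinear. When $U_0$ has limits $U_\pm$ as $x_1\to\pm\infty$, one expects $U$ to approach a viscous version of the Riemann solution of $\pa_tU+\pa_1f(U)=0$ with these states.

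\smallskip\noindent
\textbf{Elementary waves.}
Let $i\in\{1,n\}$ and let $U_L,U_R$ be nearby states. They are joined by an \emph{$i$-shock} of speed $\sigma_i$ if
\[
f(U_R)-f(U_L)=\sigma_i(U_R-U_L),\qquad \lambda_i(U_R)<\sigma_i<\lambda_i(U_L).
\]
The viscous profile $\mathbf S_i$ is the small-amplitude solution of
\begin{equation}\label{profile}
B_1(\mathbf S_i)\eta''(\mathbf S_i)\mathbf S_i'=f(\mathbf S_i)-f(U_L)-\sigma_i(\mathbf S_i-U_L)
\end{equation}
going from $U_L$ to $U_R$. It is unique up to translation \cite{MP}. In this case we put $W_i(t,x_1)=\mathbf S_i(x_1-\sigma_it)$.

The states are joined by an \emph{$i$-rarefaction} if an integral curve $\Gamma:[w_L,w_R]\to\mathcal V$ of the $i$-th eigendirection, parametrized so that $\lambda_i(\Gamma(w))=w$, goes from $U_L$ to $U_R$. The rarefaction fan is $\mathbf R_i(x_1/t)$, where $\mathbf R_i$ extends $\Gamma$ by constants. In this case $W_i$ is the smooth version of the fan from \cite{MN86}, namely $W_i(t,x_1)=\Gamma(w(1+t,x_1))$ with
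\begin{equation}\label{burgers}
\pa_tw+w\pa_1w=0,\qquad w(0,x_1)=w_0(x_1)=\tfrac{w_R+w_L}2+\tfrac{w_R-w_L}2\tanh x_1 .
\end{equation}
A wave of strength zero is counted as a rarefaction.

\smallskip\noindent
\textbf{Stability of elementary waves in 1-D.}
For systems, weak viscous shocks were first treated by Matsumura--Nishihara \cite{MN85} and Goodman \cite{G}, who estimated the antiderivative of a perturbation with zero mass. The mass condition was removed by Liu \cite{L} and Szepessy--Xin \cite{SX}. Mascia--Zumbrun \cite{MZ} derived nonlinear stability from spectral stability. Rarefactions, in contrast, are handled by estimating the perturbation itself \cite{MN86}.

\smallskip\noindent
\textbf{Composite waves.}
Because these techniques are hard to combine, the superposition of a shock and a rarefaction remained open for a long time. Kang--Vasseur--Wang \cite{KVW} settled it for the barotropic Navier--Stokes equations, and Han--Kang--Kim \cite{HKK} treated two shocks in the same way. Both papers use the $a$-contraction method with shifts of Kang--Vasseur \cite{KV16,KV21}. In this method the relative entropy of Dafermos \cite{Da} and DiPerna \cite{Di} is multiplied by a weight, and each shock is moved according to an ODE.

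\smallskip\noindent
\textbf{Multi-D results.}
Wang--Wang \cite{WW} applied the method to a planar shock of the 3-D Navier--Stokes equations. Meng \cite{M} proved the stability of a $1$-shock followed by an $n$-shock or an $n$-rarefaction for the general system \eqref{sys}, with $f$ strictly hyperbolic and genuinely nonlinear. The profile estimates used there are proved by Kwon--Meng--Vasseur \cite{KMV}, who also give a shorter account of the $L^2$ estimate for a single shock in 1-D. To our knowledge, \cite{M} together with \cite{KMV} is the only earlier proof of Meng's theorem.

\smallskip\noindent
\textbf{Result of the paper.}
Fix an integer $m>d/2$. By a solution on $[0,T]$ we mean one with $U-U_0\in C([0,T];H^m)$ and $\nabla U\in L^2(0,T;H^m)$.

\begin{theo}\label{thm}
Given $U_-\in\mathcal V$, there are $\de_0,\ep_0>0$ with the following property. Suppose that $U_-$ is joined to $U_*$ by a $1$-shock or a $1$-rarefaction, that $U_*$ is joined to $U_+$ by an $n$-shock or an $n$-rarefaction, and that
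\begin{gather}
\de:=|U_*-U_-|+|U_+-U_*|<\de_0,\notag\\
\sum_\pm\|U_0-U_\pm\|_{L^2(\R_\pm\times\T^{d-1})}+\|\nabla^mU_0\|_{L^2(\Omega)}<\ep_0 .\label{data}
\end{gather}
Let $\cI\subset\{1,n\}$ be the set of indices of the shocks. Then \eqref{sys} has a unique global solution $U$. There are $C^1$ shifts $X_1,X_n$, with $X_i=0$ for $i\notin\cI$, such that
\begin{equation}\label{ansatz}
\ut(t,x)=W_1\bigl(t,x_1+X_1(t)\bigr)+W_n\bigl(t,x_1+X_n(t)\bigr)-U_*
\end{equation}
satisfies
\begin{gather}
U-\ut\in C\bigl([0,\infty);H^m(\Omega)\bigr),\qquad \nabla(U-\ut)\in L^2\bigl(0,\infty;H^m(\Omega)\bigr),\label{reg}\\
\|(U-\ut)(t)\|_{L^\infty(\Omega)}+|\dot X_1(t)|+|\dot X_n(t)|\to0\quad\text{as }t\to\infty.\label{conv}
\end{gather}
In \eqref{conv}, each smooth rarefaction $W_i$ may be replaced by the fan $\mathbf R_i(x_1/t)$.
\end{theo}

\noindent
\textit{Remark.} The case $1\in\cI$, $m=\lfloor d/2\rfloor+1$ gives \cite[Theorem 1.1]{M}. As there, $\ep_0$ does not depend on the wave strengths, and the two strengths need not be comparable. The statement in \cite{M} writes the fan in the regularity assertions too, but they are proved there for the smooth wave \eqref{burgers}. They have to be read in this way, because the fan has corners and is not locally in $H^2$. (For $m=1$, continuity for $t>0$ holds with either wave, since the two differ by an element of $C((0,\infty);H^1)$.)

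\smallskip\noindent
\textbf{Structure of the paper.}
Section \ref{sec:prelim} describes the waves and defines the shifts and the weight. Section \ref{sec:thm} deduces the theorem from an a priori estimate. The $L^2$ part of that estimate is proved in Section \ref{sec:L2}, and the $H^m$ part in Section \ref{sec:Hm}.

\smallskip\noindent
\textbf{The method.}
The weight, the shifts and the Poincar\'e inequality come from \cite{KV21,KVW}. From \cite{M} we take the ideas of projecting onto the direction of a shock orthogonally with respect to the viscosity, and of letting two shocks share the dissipation. The proof becomes simpler in three places.

First, shocks and rarefactions are described by one lemma, and their errors are measured in $L^1$. The interaction of the waves and the viscous defect of a rarefaction are then both $O(\min\{\de,1/t\})$. This uses only tails of size $1/|x_1|$, uniformly in the strengths. The separate estimates of \cite{M}, with norms that depend on the wave pattern and exponential rates that depend on the strengths, are not needed.

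Second, we do not decompose the perturbation in the entropy computation. We freeze all coefficients at $U_-$, which leaves one quadratic form. After the Poincar\'e inequality, its positivity reduces by Finsler's lemma \cite{F} to the sign of one number for each wave. This replaces the two adapted bases and the componentwise estimates of \cite{M}. The shifts are explicit, and there is one large constant to choose.

Third, we never expand derivatives of the nonlinear terms in the perturbation equation. The perturbation $\psi$ solves a parabolic system with constant coefficients, whose source terms are smooth multiples of $\nabla\psi$ and $\psi\otimes\pa_1\ut$. One energy estimate controls all derivatives and gives their decay. It is a damping estimate in the spirit of \cite{MZ} and \cite[Proposition 3.7]{Z}, with the entropy dissipation in place of $\|\psi\|_{L^2}^2$ on the right. It replaces Lemmas 4.2, 5.1 and 5.2 of \cite{M}.

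We use no result of \cite{M,KMV}. The outside tools are the center manifold theorem and standard facts on Sobolev spaces and linear equations with constant coefficients.

\smallskip\noindent
\textbf{Notations and a normalization.}
An affine change of unknown $U=U_-+PV$ preserves the hypotheses, with $B_j$ replaced by $P^{-1}B_jP^{-T}$. Take for the columns of $P$ an $\eta''(U_-)$-orthonormal basis of eigenvectors of $f'(U_-)$, and subtract a constant from $f$. We may thus assume that
\[
U_-=0,\qquad f(0)=0,\qquad\eta''(0)=I,\qquad f'(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n).
\]
We write $e_k$ for the coordinate vectors, $\xi_k=\xi\cdot e_k$ and $f_k=f\cdot e_k$. The index $i$ always lies in $\{1,n\}$. Put
\begin{gather*}
A_j=B_j\eta'',\qquad B_j^0=B_j(0)=A_j(0),\qquad b_i=B_1^0e_i\cdot e_i>0,\\
c_i=-f_i''(0)(e_i,e_i)=-\nabla\lambda_i(0)\cdot e_i\ne0 .
\end{gather*}
Reversing $e_i$ changes the sign of $c_i$. We orient $e_i$ so that
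\begin{equation}\label{sign}
c_i>0\ \text{ if }W_i\text{ is a shock},\qquad c_i<0\ \text{ if }W_i\text{ is a rarefaction}.
\end{equation}
We also set
\[
L=\sum_jB_j^0\pa_j^2,\qquad \cN(W)=\pa_1f(W)-\pa_1\bigl(A_1(W)\pa_1W\bigr),\qquad \omega(t)=\min\{\de,1/t\}.
\]
The constants $c,C>0$, and those in $O(\cdot)$, depend only on the system, $U_-$ and $m$. Norms and integrals are over $\Omega$ unless indicated, and $\|\cdot\|$ is the $L^2$ norm.

Let $\|v\|_{\rm ul}$ be the supremum of the $H^m$ norms of $v$ on the cells $(l,l+1)\times\T^{d-1}$, $l\in\mathbb Z$. On a cell, $H^m$ embeds in $L^\infty$ and acts boundedly by multiplication on $H^k$ for $0\le k\le m$. Moreover $\|F(v)-F(0)\|_{H^m}\le C_F\|v\|_{H^m}$ there, for smooth $F$ and small $v$ (see \cite[Chapter 13]{T}). Summing over the cells gives, for $\|v\|_{\rm ul}$ small,
\begin{equation}\label{mult}
\|(F(v)-F(0))u\|_{H^k}\le C_F\|v\|_{\rm ul}\|u\|_{H^k},\qquad0\le k\le m .
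\end{equation}
We will also use the elementary inequality
\begin{equation}\label{trace}
\sup_{x_1}\int_{\T^{d-1}}|u(x_1,y)|^2\,dy\le2\|u\|\,\|\pa_1u\| .
\end{equation}

\section{Preliminaries}\label{sec:prelim}
Let $U_L,U_R$ be the end states of $W_i$, let $s_L,s_R$ be their $i$-th components, and put
\[
\rho_i=e_i\cdot\pa_1W_i,\qquad \de_i=\int_\R\rho_i\,dx_1=s_R-s_L=O(\de).
\]
We center a shock profile by $e_i\cdot\mathbf S_i(0)=(s_L+s_R)/2$. Another choice only adds a constant to $X_i$.

\begin{lemm}\label{waves}
For $\de$ small and $t\ge0$, each wave has the following properties.
\begin{itemize}
\item[1)] $0\le\rho_i\le C\de$, $\ |\pa_1^kW_i|\le C\rho_i$ for $1\le k\le m+2$, and
\[
\pa_1W_i=\rho_i\bigl(e_i+O(\de)\bigr),\qquad\pa_tW_i=-\rho_i\bigl(\lambda_ie_i+O(\de)\bigr).
\]
\item[2)] For $r>0$, the integral of $\rho_i$ over $\{|x_1-\lambda_it|\ge C\de t+r\}$ is at most $C/r$.
\item[3)] $\|\pa_tW_i+\cN(W_i)\|_{W^{m,1}(\R)}\le C\omega(t)$.
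\end{itemize}
For a shock, $s=e_i\cdot W_i$ satisfies
\begin{equation}\label{logistic}
\rho_i=\Bigl(\frac{c_i}{2b_i}+O(\de)\Bigr)(s-s_L)(s_R-s)>0 .
\end{equation}
For a rarefaction, $W_i(t,x_1)-\mathbf R_i(x_1/t)\to0$ uniformly as $t\to\infty$.
\end{lemm}
The next two subsections prove the lemma.

\subsection{Viscous shock wave}
Equation \eqref{profile} is the system
\[
S'=A_1(S)^{-1}\bigl(f(S)-\sigma S-p\bigr),\qquad\sigma'=0,\qquad p'=0,
\]
with $\sigma=\sigma_i=\lambda_i+O(\de)$ and $p=f(U_L)-\sigma_iU_L=O(\de)$. Following Majda--Pego \cite{MP}, we apply the center manifold theorem \cite{V}. It states that near an equilibrium of a smooth vector field there is, for each finite $k$, a locally invariant $C^k$ manifold that is tangent to the center subspace and contains all complete orbits staying close to the equilibrium.

At the equilibrium $(S,\sigma,p)=(0,\lambda_i,0)$, the linearization in $S$ is $M=(B_1^0)^{-1}(f'(0)-\lambda_i)$. Suppose that $Mv=\sqrt{-1}\,\tau v$ with $\tau$ real and $v\ne0$. Then $\sqrt{-1}\,\tau\,\bar v\cdot B_1^0v=\bar v\cdot(f'(0)-\lambda_i)v$ is real, while $\operatorname{Re}(\bar v\cdot B_1^0v)>0$. So $\tau=0$. The kernel of $M$ is $\R e_i$, and $Mv=e_i$ is impossible, since it would give $b_i=e_i\cdot(f'(0)-\lambda_i)v=0$. The center subspace of $M$ is therefore $\R e_i$.

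It follows that the center manifold is a $C^{m+2}$ family of curves $S=\Phi(s;\sigma,p)$, parametrized by $s=e_i\cdot S$, with $\pa_s\Phi=e_i$ at the equilibrium. The flow on them is $s'=h(s;\sigma,p)$, where $h\in C^{m+2}$ and
\[
h\,A_1(\Phi)\pa_s\Phi=f(\Phi)-\sigma\Phi-p .
\]
For $(\sigma,p)=(\lambda_i,0)$ the $i$-th component reads $(b_i+O(s))h=-\frac12c_is^2+O(s^3)$. Hence, for the parameters of our shock and $s=O(\de)$,
\[
\pa_s^2h=-c_i/b_i+O(\de),\qquad\pa_s\Phi=e_i+O(\de).
\]
The equilibria $U_L,U_R$ lie on the curve, so $h(s_L)=h(s_R)=0$. By \eqref{sign}, $\lambda_i(\Phi)$ decreases in $s$, so the Lax inequalities give $s_L<s_R$. Between the two zeros, $h(s)=-\frac12\pa_s^2h(\zeta)(s-s_L)(s_R-s)$ for some $\zeta\in(s_L,s_R)$. This gives the profile, its uniqueness, and \eqref{logistic}, since $\rho_i=h(s)$.

Part 1) follows from $\pa_1^kW_i=(h\pa_s)^k\Phi$ and $\pa_tW_i=-\sigma_i\pa_1W_i$. To the right of the center of the profile, \eqref{logistic} gives $(s_R-s)'\le-c(s_R-s)^2$. So $s_R-s\le C/r$ at distance $r$ from the center. The left side is symmetric, and 2) follows. The function in 3) is zero.

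\subsection{Approximate rarefaction wave}
By \eqref{sign}, $\Gamma'=e_i/|c_i|+O(\de)$, so $\rho_i$ is comparable to $\pa_1w$. We use the characteristic coordinate $\zeta$, defined by $x_1=\zeta+(1+t)w_0(\zeta)$, and put $J=1+(1+t)w_0'(\zeta)$. Then $\pa_1=J^{-1}\pa_\zeta$, and at $(1+t,x_1)$ we have
\[
w=w_0(\zeta),\qquad\pa_1w=w_0'/J\le C\omega(t),\qquad\pa_1^2w=w_0''/J^3 .
\]
Since $|w_0^{(k)}|\le C_kw_0'$ and $|\pa_\zeta^kJ|\le C_kJ$ for $k\ge1$, we get $|\pa_1^kw|\le C_kw_0'/J^3$ for all $k\ge2$. Together with $\pa_tW_i=-w\,\pa_1W_i$, this proves 1). On the set in 2) we have $|\zeta|\ge r-C$, and $\rho_i\,dx_1\le Cw_0'\,d\zeta$. This proves 2).

The function in 3) is $-\pa_1(A_1(W_i)\pa_1W_i)$. Its derivatives of order at most $m$ are bounded by $C(|\pa_1w|^2+\sum_{k=2}^{m+2}|\pa_1^kw|)$. The first term has integral at most $C\de\omega$. For the others, $w_0'$ is comparable to $z=\de_ie^{-2|\zeta|}$, so
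\[
\int_\R|\pa_1^kw|\,dx_1\le C\int_\R\frac{w_0'}{J^2}\,d\zeta\le C\int_0^{\de_i}\frac{dz}{(1+tz)^2}\le C\omega(t).
\]

Finally, $\mathbf R_i(x_1/t)=\Gamma(w^r)$, where $w^r$ is the point of $[w_L,w_R]$ nearest to $x_1/t$. If $t\ge1$ and $|\zeta|\le\sqrt t$, then $|w^r-w|\le|x_1/t-w|\le C/\sqrt t$. By monotonicity, $w$ and $w^r$ both tend uniformly to $w_R$ on $\{\zeta\ge\sqrt t\}$, and to $w_L$ on $\{\zeta\le-\sqrt t\}$. This completes the proof of Lemma \ref{waves}.\qed

\subsection{Construction of the shifts, the weight and the superposition wave}
From now on $W_i$ and $\rho_i$ are evaluated at $(t,x_1+X_i(t))$. With $\ut$ as in \eqref{ansatz}, put
\[
\psi=U-\ut,\qquad\rho=\rho_1+\rho_n,\qquad\cD=\int\bigl(|\nabla\psi|^2+\rho|\psi|^2\bigr)dx .
\]
Given a solution $U$, we define the shifts for $i\in\cI$ by
\begin{equation}\label{shift}
\dot X_i=\frac{2c_i}{\de_i}\int\rho_i\psi_i\,dx,\qquad X_i(0)=0 .
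\end{equation}
On a compact time interval $U$ is bounded and continuous. By Lemma \ref{waves}, the right side of \eqref{shift} is then bounded, continuous in $t$ and Lipschitz in the shifts. So the shifts exist and are $C^1$ as long as $U$ exists. They satisfy
\begin{equation}\label{shiftbound}
|\dot X_i|\le C\|\psi\|_{L^\infty},\qquad\de_i|\dot X_i|^2\le C\cD .
\end{equation}
The map $t\mapsto\ut(t)-\ut(0)$ is locally Lipschitz into $H^{m+1}$, and $\|\ut\|_{\rm ul}\le C\de$. The superposition wave solves
\begin{equation}\label{eqansatz}
\pa_t\ut+\cN(\ut)=Z+E,\qquad Z=\sum_{i\in\cI}\dot X_i\,\pa_1W_i,
\end{equation}
where
\begin{equation}\label{defE}
E=\bigl[\cN(\ut)-\cN(W_1)-\cN(W_n)\bigr]+\sum_{i\notin\cI}\bigl(\pa_tW_i+\cN(W_i)\bigr).
\end{equation}
The weight is an affine function of $\ut$,
\begin{equation}\label{weight}
a=1+2\Lambda\,(e_n-e_1)\cdot\ut,
\end{equation}
with a constant $\Lambda>0$ that is fixed in Lemma \ref{coercive}.

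\section{Proof of Theorem \ref{thm}}\label{sec:thm}
\subsection{Local existence and a priori estimates}
\begin{prop}\label{local}
There are $\ep_1,T_0>0$ with the following property. Let $\de\le\ep_1$, and let $\bar U$ be the function \eqref{ansatz} at some time $t_0\ge0$, with any values of the shifts. If $\|U(t_0)-\bar U\|_{H^m}\le\ep_1$, then \eqref{sys} has a solution on $[t_0,t_0+T_0]$ with initial value $U(t_0)$. Any two solutions with this initial value agree near $t_0$.
\end{prop}
\begin{proof}
The equation for $v=U-\bar U$ is $\pa_tv-Lv=F(v)$, where
\[
F(v)=L\bar U+\sum_j\pa_j\Bigl[\bigl(A_j(\bar U+v)-B_j^0\bigr)\pa_j(\bar U+v)-g_j(\bar U+v)\Bigr].
\]
Let $Y_T=C_tH^m\cap L^2_tH^{m+1}$ on $[t_0,t_0+T]$, with $T\le1$. Since the $B_j^0$ are positive definite, the Fourier transform and the energy identity show that the linear problem $\pa_tv-Lv=F$ has a unique solution, with
\[
\|v\|_{Y_T}\le C\bigl(\|v(t_0)\|_{H^m}+\|F\|_{L^2_tH^{m-1}}\bigr).
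\]
We have $\|F(0)\|_{H^{m-1}}=\|\cN(\bar U)\|_{H^{m-1}}\le C\de$. For $u,v$ in a ball of small radius $r$ about $0$ in $Y_T$, \eqref{mult} gives
\[
\|F(u)-F(v)\|_{H^{m-1}}\le C(r+\de)\|u-v\|_{H^{m+1}}+C(1+\|v\|_{H^{m+1}})\|u-v\|_{H^m}.
\]
So $F$ maps this ball into $L^2_tH^{m-1}$ with Lipschitz constant $C(r+\de+\sqrt T)$. Choose $r$ and $T_0$ small, and then $\ep_1$ small compared with $r$. The contraction principle gives a unique solution in the ball for every $T\le T_0$. Any solution lies in this ball when $T$ is small enough.
\end{proof}

The a priori estimates are proved under the following hypothesis, where $\ep\in(0,\ep_1]$ is a small constant.

\begin{assum}\label{assum}
$U$ is a solution on $[0,T]$, the shifts are given by \eqref{shift}, $\de\le\ep$, and $\|\psi(t)\|_{H^m}\le\ep$ for $0\le t\le T$.
\end{assum}

\begin{prop}\label{apriori}
There are $\ep,c,C>0$, independent of $T$, such that Assumption \ref{assum} implies
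\begin{gather}
\sup_{[0,T]}\|\psi\|_{H^m}^2+\int_0^T\bigl(\cD+\|\nabla\psi\|_{H^m}^2\bigr)dt\le C\bigl(\|\psi(0)\|_{H^m}^2+\de^{1/3}\bigr),\label{main}\\
\frac d{dt}\|\nabla\psi\|_{H^{m-1}}^2+c\|\nabla\psi\|_{H^m}^2\le C(\cD+\omega^2)\quad\text{for a.e. }t\in[0,T].\label{damping}
\end{gather}
\end{prop}

\subsection{Global existence}
By Lemma \ref{waves}, $|\ut(0,x)-U_\pm|\le C\min\{\de,1/|x_1|\}$ for $\pm x_1>0$, and $\|\nabla^m\ut(0)\|\le C\|\rho\|\le C\de$. So \eqref{data} gives
\[
\|\psi(0)\|_{H^m}\le C\bigl(\|\psi(0)\|+\|\nabla^m\psi(0)\|\bigr)\le C(\ep_0+\de^{1/2}).
\]
Fix $\ep$ as in Proposition \ref{apriori}. Take $\ep_0$ and $\de_0\le\ep$ so small that $\|\psi(0)\|_{H^m}^2$ and the right side of \eqref{main} are at most $\ep^2/4$.

Suppose that a solution with $\|\psi\|_{H^m}\le\ep/2$ has been constructed on $[0,t_0]$. Proposition \ref{local} extends it to $[0,t_0+T_0]$. The function $\|\psi(t)\|_{H^m}$ is continuous, and \eqref{main} improves the bound $\ep$ to $\ep/2$. So the bound $\ep/2$ persists on the longer interval. Repeating this step from $t_0=0$ gives a global solution that satisfies \eqref{main} with $T=\infty$, and hence \eqref{reg}. The solution is unique because Proposition \ref{local} applies to it at every time.

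\subsection{Time-asymptotic behavior}
By \eqref{damping}, the function $G=\|\nabla\psi\|_{H^{m-1}}^2$ satisfies $G'+cG\le C(\cD+\omega^2)$. The right side is integrable on $(0,\infty)$, so $G(t)\to0$. The Sobolev embedding on each cell and \eqref{trace} give
\[
\|\psi\|_{L^\infty}^2\le C\|\psi\|_{\rm ul}^2\le C\bigl(\|\psi\|\,G^{1/2}+G\bigr)\to0 .
\]
With \eqref{shiftbound}, this proves \eqref{conv}. The last assertion of the theorem follows from the last assertion of Lemma \ref{waves}.\qed

\section{Energy estimate}\label{sec:L2}
Assumption \ref{assum} is in force in the rest of the paper, with $\ep$ small. In particular,
\begin{equation}\label{small}
|U|+|\ut|+\rho+|\dot X_1|+|\dot X_n|\le C\ep .
\end{equation}

\subsection{Wave interaction estimate}
\begin{lemm}\label{error}
$\|E(t)\|_{W^{m,1}(\R)}\le C\omega(t)$.
\end{lemm}
\begin{proof}
By part 3) of Lemma \ref{waves}, only the bracket in \eqref{defE} has to be estimated. For $k\le m$, each term of $\pa_1^k\cN(W)$ is a smooth function of $W$ times a nonempty product of derivatives of $W$ of order at most $m+2$. So part 1) gives
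\[
\bigl|\pa_1^k\bigl(\cN(\ut)-\cN(W_1)\bigr)\bigr|+\bigl|\pa_1^k\cN(W_n)\bigr|\le C\bigl(\rho_n+\rho_1|W_n-U_*|\bigr).
\]
Consider the half-line $x_1\le\frac12(\lambda_1+\lambda_n)t$. Since $|X_n|\le C\ep t$, part 2) with $r=\frac14(\lambda_n-\lambda_1)t$ shows that $\rho_n$ has integral at most $\min\{\de_n,C/t\}\le C\omega$ over it. Hence also $|W_n-U_*|\le C\omega$ on this half-line, and the right side above has integral at most $C\omega$ there. On the other half-line, exchange the indices $1$ and $n$.
\end{proof}

\subsection{Relative entropy method}
For a function $F$ of the state, write $F(U|V)=F(U)-F(V)-F'(V)(U-V)$. Let
\[
P_i(\xi)=\sum_{k=1}^n|\lambda_k-\lambda_i|\,\xi_k^2,
\]
and define the quadratic form
\begin{equation}\label{defQ}
\begin{aligned}
\cQ(\psi)={}&\sum_{j=1}^d\int B_j^0\pa_j\psi\cdot\pa_j\psi\,dx+\sum_{i\in\cI}\frac{2c_i}{\de_i}\Bigl(\int\rho_i\psi_i\,dx\Bigr)^2\\
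&+\sum_{i=1,n}\int\rho_i\Bigl(\Lambda P_i(\psi)+\tfrac12f_i''(0)(\psi,\psi)\Bigr)dx .
\end{aligned}
\end{equation}

\begin{lemm}\label{entropy}
For every $\Lambda>0$ there is a constant $C_\Lambda$ such that
\[
\frac d{dt}\int a\,\eta(U|\ut)\,dx\le-\cQ(\psi)+C_\Lambda\bigl(\ep^{1/2}\cD+\omega\,\cD^{1/4}\bigr).
\]
\end{lemm}
\begin{proof}
In this proof constants may depend on $\Lambda$. Put $\phi=\eta'(U)-\eta'(\ut)$ and
\[
q_j(U;\ut)=q_j(U)-q_j(\ut)-\eta'(\ut)\cdot\bigl(g_j(U)-g_j(\ut)\bigr).
\]
Since $\ut$ is planar and $\eta''f'$ is symmetric, the chain rule gives
\begin{align*}
\pa_t\eta(U|\ut)+\sum_j\pa_jq_j(U;\ut)={}&\phi\cdot\Bigl(\pa_tU+\sum_j\pa_jg_j(U)\Bigr)-\eta''(\ut)\pa_1\ut\cdot f(U|\ut)\\
&-\eta''(\ut)\psi\cdot\bigl(\pa_t\ut+\pa_1f(\ut)\bigr).
\end{align*}
Insert \eqref{sys} and \eqref{eqansatz}, multiply by $a$, and integrate by parts. This is legitimate because $\psi$ is bounded, $\psi\in L^2_tH^2$ and $\pa_t\psi\in L^2_tL^2$. Using $\eta''(\ut)\psi=\phi-\eta'(U|\ut)$ in the viscous terms, we find
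\begin{equation}\label{identity}
\frac d{dt}\int a\,\eta(U|\ut)\,dx=\int(I_{\rm hyp}-I_{\rm vis})\,dx-\int a\,\eta''(\ut)\psi\cdot(Z+E)\,dx,
\end{equation}
where
\begin{align*}
I_{\rm hyp}&=\pa_ta\,\eta(U|\ut)+\pa_1a\,q_1(U;\ut)-a\,\eta''(\ut)\pa_1\ut\cdot f(U|\ut),\\
I_{\rm vis}&=\sum_j\pa_j(a\phi)\cdot\bigl(A_j(U)\pa_jU-A_j(\ut)\pa_j\ut\bigr)+\pa_1\bigl(a\,\eta'(U|\ut)\bigr)\cdot A_1(\ut)\pa_1\ut .
\end{align*}

We now freeze the coefficients at $0$. By Lemma \ref{waves}, \eqref{weight} and \eqref{small},
\begin{gather*}
a=1+O(\ep),\qquad\pa_1\ut=\rho_1e_1+\rho_ne_n+O(\ep\rho),\\
\pa_1a=2\Lambda(\rho_n-\rho_1)+O(\ep\rho),\qquad\pa_ta=-2\Lambda(\lambda_n\rho_n-\lambda_1\rho_1)+O(\ep\rho).
\end{gather*}

\noindent\textbf{Hyperbolic terms.}
Up to errors $O(\ep|\psi|^2)$, the quantities $\eta(U|\ut)$, $q_1(U;\ut)$ and $f(U|\ut)$ equal $\frac12|\psi|^2$, $\frac12\sum_k\lambda_k\psi_k^2$ and $\frac12f''(0)(\psi,\psi)$. Since $\lambda_1\le\lambda_k\le\lambda_n$ for all $k$,
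\[
I_{\rm hyp}=-\sum_{i=1,n}\rho_i\Bigl(\Lambda P_i(\psi)+\tfrac12f_i''(0)(\psi,\psi)\Bigr)+O(\ep\rho|\psi|^2).
\]

\noindent\textbf{Dissipation.}
Up to errors $O(\ep|\nabla\psi|+\rho|\psi|)$, the two factors in the $j$-th summand of $I_{\rm vis}$ equal $\pa_j\psi$ and $B_j^0\pa_j\psi$. The two factors in the last term are $O(|\psi||\nabla\psi|+\rho|\psi|^2)$ and $O(\rho)$. Since $\rho\le C\ep^{1/2}\rho^{1/2}$,
\[
I_{\rm vis}=\sum_jB_j^0\pa_j\psi\cdot\pa_j\psi+O(\ep^{1/2})\bigl(|\nabla\psi|^2+\rho|\psi|^2\bigr).
\]

\noindent\textbf{Shift terms.}
By \eqref{shift} and the Cauchy--Schwarz inequality,
\begin{align*}
\int a\,\eta''(\ut)\psi\cdot Z\,dx&=\sum_{i\in\cI}\dot X_i\int\rho_i\bigl(\psi_i+O(\ep|\psi|)\bigr)dx\\
&=\sum_{i\in\cI}\frac{2c_i}{\de_i}\Bigl(\int\rho_i\psi_i\,dx\Bigr)^2+O(\ep\cD).
\end{align*}

\noindent\textbf{Error term.}
By Lemma \ref{error} and \eqref{trace},
\[
\int|\psi||E|\,dx\le C\omega\|\psi\|^{1/2}\|\pa_1\psi\|^{1/2}\le C\omega\,\cD^{1/4}.
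\]
Inserting these four estimates in \eqref{identity} proves the lemma.
\end{proof}

\subsection{Poincar\'e type inequality}
The one-dimensional inequality \eqref{var} below is the one used by Kang--Vasseur \cite{KV21}. We prove it by a classical argument for bounding variances (compare \cite{CP}).

\begin{lemm}\label{poincare}
For $i\in\cI$ and every scalar function $u\in H^1(\Omega)$,
\[
c_i\int\rho_iu^2\,dx\le\frac{c_i}{\de_i}\Bigl(\int\rho_iu\,dx\Bigr)^2+b_i\|\pa_1u\|^2+C\de\|\nabla u\|^2 .
\]
\end{lemm}
\begin{proof}
Let $\bar u(x_1)$ be the mean of $u$ over $\T^{d-1}$. Since $\rho_i\le C\de$, the Poincar\'e inequality on the torus gives $\int\rho_iu^2\le\int\rho_i\bar u^2+C\de\|\nabla u\|^2$. So we may assume that $u$ depends only on $x_1$. Write $u=v(s)$, where $s=e_i\cdot W_i\in(s_L,s_R)$ and $ds=\rho_i\,dx_1$. By Cauchy--Schwarz and Fubini, with all variables in $(s_L,s_R)$,
\begin{equation}\label{var}
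\begin{aligned}
\int v^2\,ds-\frac1{\de_i}\Bigl(\int v\,ds\Bigr)^2&=\frac1{\de_i}\iint_{\alpha<\beta}\bigl(v(\beta)-v(\alpha)\bigr)^2\,d\alpha\,d\beta\\
&\le\frac1{\de_i}\iint_{\alpha<\beta}(\beta-\alpha)\int_\alpha^\beta v'(s)^2\,ds\,d\alpha\,d\beta\\
&=\frac12\int(s-s_L)(s_R-s)\,v'(s)^2\,ds .
\end{aligned}
\end{equation}
By \eqref{logistic} and $\pa_1u=\rho_iv'$, the last line equals $(b_i/c_i+O(\de))\|\pa_1u\|^2$.
\end{proof}

\subsection{$L^2$ estimate}
\begin{lemm}\label{coercive}
There are $\Lambda,c>0$ such that $\cQ(\psi)\ge c\,\cD$ whenever $\de$ is small.
\end{lemm}
\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the scalar product on $\R^n$ given by the symmetric part of $B_1^0$. Put $\mu_i(\xi)=\langle\xi,e_i\rangle/b_i$, so that $\mu_i(e_i)=1$. By Cauchy--Schwarz, $b_i\mu_i(\xi)^2\le\langle\xi,\xi\rangle$, with equality only on $\R e_i$. For $\xi\ne0$, equality cannot hold for both $i=1$ and $i=n$. By compactness of the unit sphere, there is $\theta\in(\frac12,1)$ such that
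\begin{equation}\label{share}
B_1^0\xi\cdot\xi\ge\theta\bigl(b_1\mu_1(\xi)^2+b_n\mu_n(\xi)^2\bigr)+c|\xi|^2 .
\end{equation}
For $i\in\cI$, apply Lemma \ref{poincare} to $u=\mu_i(\psi)$, multiply by $\theta$, and use
\[
\frac1{\de_i}\Bigl(\int\rho_i\,\mu_i(\psi)\,dx\Bigr)^2\le\frac2{\de_i}\Bigl(\int\rho_i\psi_i\,dx\Bigr)^2+2\int\rho_i\bigl(\mu_i(\psi)-\psi_i\bigr)^2dx .
\]
Together with \eqref{share}, this bounds the first line of \eqref{defQ} from below and gives
\[
\cQ(\psi)\ge(c-C\de)\|\nabla\psi\|^2+\sum_{i=1,n}\int\rho_i\bigl(\Lambda P_i(\psi)+H_i(\psi)\bigr)dx,
\]
where
\[
H_i(\xi)=\tfrac12f_i''(0)(\xi,\xi)+
\begin{cases}
c_i\bigl(\theta\mu_i(\xi)^2-2(\mu_i(\xi)-\xi_i)^2\bigr),&i\in\cI,\\
0,&i\notin\cI .
\end{cases}
\]
The quadratic forms $P_i$ and $H_i$ on $\R^n$ do not depend on the wave strengths. The form $P_i$ is nonnegative and vanishes only on $\R e_i$. By \eqref{sign},
\[
H_i(e_i)=\bigl(\theta-\tfrac12\bigr)c_i>0\ \text{ for a shock},\qquad H_i(e_i)=-\tfrac12c_i>0\ \text{ for a rarefaction}.
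\]
So $P_i$ is bounded below by a positive constant on the compact set $\{|\xi|=1,\ H_i(\xi)\le0\}$. Hence $\Lambda P_i+H_i$ is positive definite for large $\Lambda$. (This last step is Finsler's lemma.)
\end{proof}

Fix this $\Lambda$. For $\ep$ small we have $\frac12\le a\le2$, so $\int a\,\eta(U|\ut)\,dx$ is comparable to $\|\psi\|^2$. Lemmas \ref{entropy} and \ref{coercive} and Young's inequality give
\[
\frac d{dt}\int a\,\eta(U|\ut)\,dx+c\,\cD\le C\omega^{4/3}.
\]
Since $\int_0^\infty\omega^{4/3}dt=4\de^{1/3}$, we conclude that
\begin{equation}\label{L2}
\sup_{[0,T]}\|\psi\|^2+\int_0^T\cD\,dt\le C\bigl(\|\psi(0)\|^2+\de^{1/3}\bigr).
\end{equation}

\section{Proof of Proposition \ref{apriori}}\label{sec:Hm}
Subtracting \eqref{eqansatz} from \eqref{sys} gives $\pa_t\psi-L\psi=F_1+F_2-Z-E$, where
\begin{align*}
F_1&=\sum_j\pa_j\bigl[(A_j(U)-B_j^0)\pa_j\psi\bigr]-\sum_jg_j'(U)\pa_j\psi,\\
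F_2&=\pa_1\bigl[(A_1(U)-A_1(\ut))\pa_1\ut\bigr]-\bigl(f'(U)-f'(\ut)\bigr)\pa_1\ut .
\end{align*}
Since $\|U\|_{\rm ul}+\|\ut\|_{\rm ul}\le C\ep$, \eqref{mult} gives
\[
\|F_1\|_{H^{m-1}}\le C\ep\|\nabla\psi\|_{H^m}+C\|\nabla\psi\|_{H^{m-1}} .
\]
By Taylor's formula, $F_2=\pa_1(M_1\chi)+M_2\chi$, where $\chi=\psi\otimes\pa_1\ut$ and $M_1,M_2$ are smooth functions of $(U,\ut)$. The derivatives of $\pa_1\ut$ of order at most $m$ are $O(\rho)$. So \eqref{mult} and the Leibniz rule give
\[
\|F_2\|_{H^{m-1}}\le C\|\chi\|_{H^m}\le C\|\rho\psi\|+C\|\nabla\psi\|_{H^{m-1}}\le C\cD^{1/2}+C\|\nabla\psi\|_{H^{m-1}} .
\]
By \eqref{shiftbound}, $\|Z\|_{H^{m-1}}^2\le C\sum_{i\in\cI}\de_i|\dot X_i|^2\le C\cD$. By Lemma \ref{error} and the embedding $W^{m,1}(\R)\subset H^{m-1}(\R)$, we have $\|E\|_{H^{m-1}}\le C\omega$.

We take the scalar product of the equation with $-\Delta\psi$ in $H^{m-1}$, which is allowed because $\psi\in L^2_tH^{m+1}$ and $\pa_t\psi\in L^2_tH^{m-1}$. The matrices $B_j^0$ are constant and positive definite, so Young's inequality gives
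\[
\frac d{dt}\|\nabla\psi\|_{H^{m-1}}^2+c\|\nabla^2\psi\|_{H^{m-1}}^2\le C\bigl(\ep^2\|\nabla\psi\|_{H^m}^2+\|\nabla\psi\|_{H^{m-1}}^2+\cD+\omega^2\bigr).
\]
Since $\|\nabla\psi\|^2\le\cD$, we may replace $\|\nabla^2\psi\|_{H^{m-1}}$ by $\|\nabla\psi\|_{H^m}$ on the left. For any $\kappa>0$, interpolation gives
\[
\|\nabla\psi\|_{H^{m-1}}^2\le\kappa\|\nabla\psi\|_{H^m}^2+C_\kappa\cD .
\]
Taking $\kappa$ and $\ep$ small proves \eqref{damping}. Finally, we integrate \eqref{damping} in time and use \eqref{L2} and $\int_0^\infty\omega^2dt=2\de$. This gives \eqref{main}.\qed

\end{document}
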